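\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}

\def\orderingtext{Let $L$ be a compatible tensor on a closed connected pseudo-Riemannian manifold $(M,g)$. Then its real eigenvalues satisfy
$$\max_M\la_i\le\min_M\la_{i+1},\qquad 1\le i<d.$$}

\def\structuretext{Let $L$ be a non-parallel compatible tensor on a closed connected pseudo-Riemannian manifold $(M,g)$. Then at least one of the following holds.
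\begin{itemize}
\item[(1)] $M$ or a double cover of $M$ fibres over the circle.
\item[(2)] The universal cover is a product $M_0\times P_1\times\dots\times P_k$, $k\ge1$, on which
$$L=\bigoplus_aL_a,\qquad g=\sum_ah_a\Big(\prod_{b\ne a}\chi_b(L_a)\,\cdot,\cdot\Big).$$
Here $L_a$ is compatible with the metric $h_a$ of the $a$-th factor and has characteristic polynomial $\chi_a$. Each $P_a$ is closed, of dimension at least $2$, and has a definite metric. The tensor $L_0$ is parallel, and $M_0$ may be a point.
\end{itemize}}

\def\spheretext{Let $g$ be an indefinite metric on a manifold covered by $S^n$. Then every metric geodesically equivalent to $g$ is affinely equivalent to $g$. If $g$ is Lorentzian, then every such metric is proportional to $g$.}

\def\threetext{Suppose that a closed connected $3$-manifold carries two non-proportional geodesically equivalent metrics, one of which is Lorentzian. Then it is finitely covered by a product $\Sigma\times S^1$, where $\Sigma$ is a closed surface, or by a torus bundle over the circle. Conversely, every such product and every torus bundle has a finite cover which carries such a pair.}

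\begin{document}
\title{Geodesically equivalent pseudo-Riemannian metrics\\ and the topology of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matveev showed in 2003 that two non-proportional Riemannian metrics with the same geodesics severely restrict the topology of a closed manifold. We treat the corresponding problem of Bolsinov and Matveev for metrics of arbitrary signature, without assuming completeness or analyticity. First we prove that the real eigenvalues of the tensor relating the metrics are globally ordered, a property which fails locally. Then we show that, unless the metrics have the same connection, either the manifold fibres over the circle up to a double cover, or its universal cover splits off a closed Riemannian factor. In particular, on a closed aspherical manifold with non-zero Euler characteristic the unparametrised geodesics of any metric determine its connection. Every Lorentzian metric on a sphere is determined by its geodesics up to a constant factor. Finally we determine, up to finite covers, the closed $3$-manifolds which admit a Lorentzian metric without this rigidity property.
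\end{abstract}

\tableofcontents

\section{Introduction}
Let $(M,g)$ be a closed connected pseudo-Riemannian manifold of dimension $n\ge2$. All objects are $C^\infty$. A metric $\bar g$ is \emph{geodesically equivalent} to $g$ if it has the same unparametrised geodesics. By a theorem of Sinjukov, see \cite{BM15}, this happens if and only if $L=|\det\bar g/\det g|^{1/(n+1)}\,\bar g^{-1}g$ satisfies
\begin{equation}\label{main}
(\nabla_XL)Y=g(X,Y)\Lambda+g(\Lambda,Y)X,\qquad\Lambda=\tfrac12\grad\tr L.
\end{equation}
We call a self-adjoint solution of (\ref{main}) a \emph{compatible tensor}. After adding a multiple of the identity it is invertible, and it then comes from a metric $\bar g$. There are three possibilities:
\begin{itemize}
\item[(i)] $L$ is a constant multiple of the identity, and the metrics are \emph{proportional};
\item[(ii)] $L$ is any other parallel tensor;
\item[(iii)] $L$ is not parallel.
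\end{itemize}
In the first two cases the metrics have the same Levi-Civita connection and are called \emph{affinely equivalent}.

The \emph{topological geodesic rigidity problem} asks which manifolds admit non-proportional geodesically equivalent metrics. The basic Riemannian result is the following.

\begin{Th}[V.\,S. Matveev, \cite{Ma03a,Ma03b}]\label{matveev}
Geodesically equivalent Riemannian metrics on a closed manifold which admits a hyperbolic metric are proportional. A closed $3$-manifold carries non-proportional geodesically equivalent Riemannian metrics if and only if it is a lens space or a Seifert manifold with zero Euler number.
\end{Th}

Bolsinov and Matveev \cite{BM11} pose the problem in arbitrary signature and single out closed $3$-manifolds. The proof of Theorem \ref{matveev} rests on a global ordering of the eigenvalues of $L$. For indefinite metrics this ordering fails in general \cite[Section 1.3]{KM}, and $L$ can have Jordan blocks with non-constant eigenvalues \cite{BM15}.

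The following was known for indefinite metrics on closed manifolds. Surfaces were treated in \cite{Ma12}. Non-real eigenvalues are constant, and $3$-manifolds on which they occur were studied in \cite{BM15}. Case (iii) does not occur if the space of compatible tensors has dimension at least $3$, or if $g$ is Einstein and $n\ge3$ \cite{KM,MM}. Jordan blocks with non-constant eigenvalues were excluded in \cite{BMR} for Lorentzian metrics with a non-affine projective vector field. Local descriptions near certain points where eigenvalues collide are given in \cite{BKM,AB}.

Let $\la_1\le\dots\le\la_d$ be the real eigenvalues of $L$, repeated according to multiplicity. We first show that compactness restores their ordering.

\medskip\noindent{\bf Theorem \ref{ordering}.} {\it\orderingtext}

In particular, a non-constant eigenvalue is simple wherever it is not at its minimum or maximum. Our main result describes case (iii) in all dimensions and signatures.

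\medskip\noindent{\bf Theorem \ref{structure}.} {\it\structuretext}

In (2) the universal cover is not contractible, so we obtain:

\begin{Cor}
If a closed aspherical manifold carries geodesically equivalent metrics of any signature which are not affinely equivalent, then it or a double cover fibres over the circle. In particular, there are no such metrics if its Euler characteristic is non-zero, as for closed hyperbolic manifolds of even dimension.
\end{Cor}

Every sphere carries many geodesically equivalent Riemannian metrics. Indefinite metrics behave differently.

\medskip\noindent{\bf Theorem \ref{spheres}.} {\it\spheretext}\medskip

The last theorem solves the three-dimensional problem up to finite covers.

\medskip\noindent{\bf Theorem \ref{three}.} {\it\threetext}\medskip

Together with Theorem \ref{matveev}, it shows that on a closed hyperbolic $3$-manifold every metric of any signature is determined by its geodesics up to a constant factor. Compared with the Riemannian list, the spherical manifolds disappear, while Nil and Sol manifolds appear. In higher dimensions we do not classify parallel tensors, and we do not decide which fibred manifolds occur.

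A related argument appears in the study of decomposable cones by Alekseevsky, Cort\'es, Galaev and Leistner \cite{ACGL}, which extends work of Gallot \cite{Ga}. They attach a function $\alpha$ to a parallel splitting of the cone, write the base as a doubly warped product along the gradient lines of $\alpha$, and follow these lines until compactness excludes the hyperbolic warping functions. Matveev and Mounoud \cite{MM} removed the completeness assumption by examining the Hessian of $\alpha$ at its extrema. Now $\alpha$ is an eigenvalue of a compatible tensor (Example \ref{cone}), and we study the eigenvalues of an arbitrary one. Since the warping functions are then arbitrary, we rely on Bronshtein's Lipschitz estimate for roots and on bounds on the volume of the level sets.

\section{Generalised warped products}
We identify vectors with $1$-forms by the metric under discussion and write $a^2=a\otimes a$ and $a\odot b=a\otimes b+b\otimes a$. Thus (\ref{main}) reads $\nabla_XL=X\odot\Lambda$. Norms and areas refer to an auxiliary Riemannian metric, and $C$ denotes various positive constants. Put
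$$\chi(t)=\det(t-L),\qquad K_t=\adj(t-L).$$
Integrating (\ref{main}) along the geodesics from a point $x$ gives, in a radially parallel frame,
\begin{equation}\label{radial}
L(\exp_xy)=L(x)+y\odot w(y),\qquad w(y)=\int_0^1\Lambda(\exp_x\tau y)\,d\tau.
\end{equation}

We shall use the splitting lemma of Bolsinov and Matveev throughout.

\begin{prop}[\cite{BM11}]\label{split}
Suppose that on an open set $\chi=\prod\chi_a$, with smooth monic real factors which are pairwise coprime at each point. Put $E_a=\ker\chi_a(L)$ and $L_a=L|_{E_a}$, and define metrics $h_a$ on $E_a$ by
$$g=\sum_ah_a\Big(\prod_{b\ne a}\chi_b(L_a)\,\cdot,\cdot\Big).$$
Then $h=\sum h_a$ is locally a product metric with factors tangent to the $E_a$. The tensor $L_a$ depends only on the $a$-th factor and is compatible with $h_a$. Conversely, compatible pairs $(h_a,L_a)$ with disjoint spectra yield a compatible pair $(g,L)$ by this formula.
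\end{prop}

By (\ref{main}), $L_a$ is parallel for $h_a$ if its trace is constant.

\subsection*{Eigenvalues}
Since $M$ is closed, the non-real eigenvalues and their multiplicities are constant \cite[Theorem 1.12 of the arXiv version]{BM15}. So $\la_1,\dots,\la_d$ are the ordered roots of a monic polynomial with smooth coefficients and only real roots. Bronshtein's theorem \cite{Br,PaR} says that such roots are locally Lipschitz. Hence \emph{the $\la_i$ are Lipschitz on $M$}.

They are smooth on the open dense set $M^\circ$ where the multiplicities are locally constant. There
\begin{equation}\label{eigen}
d\la_i\circ L=\la_i\,d\la_i,
\end{equation}
as one sees by applying the consequence $d\tr L^2=2\,d\tr L\circ L$ of (\ref{main}) to the factor belonging to $\la_i$.

We call a real eigenvalue \emph{definite} at a point if $g$ is definite on its generalised eigenspace, and \emph{cyclic} if it has a single Jordan block. It is both exactly when it is simple.

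Where $\la_{p-1}<\la_p$ and $\la_q<\la_{q+1}$, we call $\la_p,\dots,\la_q$ a \emph{cluster}; conditions on missing indices are void. A cluster defines a factor $(E_1,h_1,L_1)$ as in Proposition \ref{split}. On $E_1$ the signatures of $g$ and $h_1$ agree up to an overall sign. If an eigenvalue is definite, or cyclic, at $x$, then so are the eigenvalues of its cluster near $x$.

For a simple eigenvalue $\rho$ the splitting takes the form $h=\pm ds^2+h'$, where the closed form $ds$ is defined up to sign and $\rho$ is locally a function of $s$. We have
\begin{equation}\label{simple}
\begin{gathered}
g=\pm\chi'(\rho)\,ds^2+h'((L-\rho)\cdot,\cdot),\\
\vol_g=|\chi'(\rho)|\,ds\,\vol_{h'},\qquad g(K_\rho\cdot,\cdot)=\pm\chi'(\rho)^2ds^2.
\end{gathered}
\end{equation}
The leaves of $\ker ds$ will be called \emph{$\rho$-leaves}. The flow of $\partial_s$ maps leaves to leaves and preserves $h'$ and all other eigenvalues. By compactness it is defined as long as $\rho$ stays away from the other eigenvalues.

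\subsection*{Killing tensors}
Each $K_t$ is a Killing tensor, that is, $g(K_t\dot\gamma,\dot\gamma)$ is constant along every geodesic $\gamma$ \cite{MT,BM03}. The same then holds for the derivatives of $K_t$ with respect to $t$. On a connected manifold such a tensor is determined by its $2$-jet at one point \cite{HM}.

\begin{lem}\label{nonsep}
Let $K\not\equiv0$ be a Killing tensor on a connected manifold. For every connected open set $V$, the set $V\cap\{K\ne0\}$ is connected and dense in $V$.
\end{lem}
\begin{proof}
Density follows from the statement about jets. For connectedness we may take $V$ convex. Suppose that $x$ and $y$ lie in different components. Every geodesic from $x$ to a point near $y$ meets a zero of $K$. So the quadratic form $K(x)$ vanishes on an open set of vectors, a contradiction.
\end{proof}

\begin{lem}\label{killing}
Suppose that $c\in\R$ is an eigenvalue at every point and $K_c\not\equiv0$. Then $K_c=\pm\xi^2$ for a Killing field $\xi$ on $M$ or on a double cover, and $\xi$ preserves $L$. For any splitting in which $c$ is an eigenvalue of $L_1$, we also have $\adj(c-L_1)=\pm\xi^2$ with respect to $h_1$.
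\end{lem}
\begin{proof}
Where $K_c\ne0$ it has rank one. This defines $\pm\xi$, which is Killing because $g(\xi,\dot\gamma)^2$ is constant along geodesics. In a convex set choose $x$ with $\xi(x)\ne0$, and extend $(\xi,\nabla\xi)(x)$ by Killing transport along the geodesics from $x$. The geodesics with $g(\xi,\dot\gamma)\ne0$ avoid the zeros of $K_c$ and fill a dense set. So the resulting smooth field satisfies $K_c=\pm\xi^2$ on the whole convex set.

Proposition \ref{split} gives $K_cg^{-1}=\adj(c-L_1)h_1^{-1}$, which is the last assertion. Near a point of $M^\circ$ take for $E_1$ the generalised eigenspace of $c$. Then $L_1$ and $\xi$ are parallel for $h$, so $\xi$ preserves $L$.
\end{proof}

\section{Examples of compatible tensors}
\begin{ex}\label{cone}
By \cite{ACGL}, the base of a decomposable cone is, near a generic point, of the form
$$ds^2+\cos^2(s)g_1+\sin^2(s)g_2\quad\text{or}\quad-ds^2+\cosh^2(s)g_1+\sinh^2(s)g_2.$$
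These are instances of Proposition \ref{split}. The eigenvalues are $0$, $1$ and the function $\alpha=\cos^2s$ or $\cosh^2s$.
\end{ex}

\begin{ex}
On the Minkowski plane let $x$ be the position vector and $p\ne0$ a constant null vector. Then $L=x\odot p$ is compatible and has the non-constant double eigenvalue $g(x,p)$. So compactness cannot be replaced by completeness in Theorem \ref{ordering}.
\end{ex}

\begin{ex}\label{horizon}
On the torus take $g=2\,dx\,dy+\rho(x)dy^2$ and $\xi=\partial_y$. Then $L=\rho\Id-\xi^2$ is compatible, with eigenvalues $0$ and $\rho$; compare \cite{Ma12}. They collide in a Jordan block at the zeros of $\rho$. Such collisions therefore do occur on closed manifolds, and they may fill open sets.
\end{ex}

\begin{ex}\label{tori}
On the mapping torus of an isometry of a closed pseudo-Riemannian manifold $(N,g_N)$ take $g=\pm dt^2+\rho(t)g_N$, with $\rho>0$ periodic and non-constant. Then $L=\rho\,\partial_t\otimes dt$ is compatible and not parallel. This gives Lorentzian examples on $\Sigma\times S^1$. It also gives them on torus bundles with hyperbolic monodromy in $SL_2(\mathbb Z)$, since such a monodromy preserves a flat Lorentzian metric.

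A torus bundle with unipotent monodromy carries a metric $2\,dt\,(dx+kt\,dy)+dy^2$. The null field $\partial_x$ is parallel, so $L=\Id+(\partial_x)^2$ is compatible.
\end{ex}

\section{Regular values of the eigenvalues}
Consider a cluster of $k$ eigenvalues on the open set $U$ where it is defined. Let $\mu$ be their mean, and put $N=L_1-\mu$ and $\delta=\tr N^2=\sum(\la_j-\mu)^2$. These are smooth on $U$. For a section $Y$ of $E_1$, equation (\ref{eigen}) gives on $U\cap M^\circ$
$$d\delta(NY)=2\sum(\la_j-\mu)^2d\la_j(Y),\qquad d\mu(NY)=\frac1k\sum(\la_j-\mu)\,d\la_j(Y).$$
By the Lipschitz property and continuity, on all of $U$ we have
$$|d\delta(NY)|\le C|Y|\,\delta,\qquad|d\mu(NY)|\le C|Y|\sqrt\delta.$$
By Gronwall's inequality, \emph{the local flow of $NY$ preserves the set $\{\delta=0\}$, and on this set it preserves $\mu$}.

\begin{prop}\label{nojordan}
If $k\ge2$, then $d\mu=0$ on the interior of $\{\delta=0\}$.
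\end{prop}
\begin{proof}
Let $U'=U\cap\{d\mu\ne0\}$ and suppose that the interior $\Omega$ of $U'\cap\{\delta=0\}$ is non-empty. We compute on the cluster factor with the metric $h_1$, and put $Z=\grad\mu$ and $H=\nabla Z$. On $\Omega$ we have $NZ=0$, and hence for $j\ge1$
\begin{equation}\label{powers}
\nabla_XN^j=\tfrac k2\,N^{j-1}X\odot Z-j\,d\mu(X)N^{j-1}.
\end{equation}
Suppose that $N^j=0$ on an open subset. Taking $X\perp Z$ shows that $N^{j-1}=uZ^2$ there for some function $u$, and then (\ref{powers}) gives $(k-j)u=0$. Descending induction on $j$ shows that $N^{k-1}$ vanishes on no open subset. Thus $N^{k-1}=uZ^2$ on $\Omega$, with $u\ne0$ on a dense set, and
$$du(X)Z^2+u\,HX\odot Z=\tfrac k2N^{k-2}X\odot Z-(k-1)\,d\mu(X)N^{k-2}.$$

Choose a section $Y$ of $E_1$ over $U'$ with $d\mu(Y)=1$. Evaluate the last identity for $X=NY$ on $(Y,Y)$, and for $X=Y$ on $(NY,Y)$:
$$du(NY)+2u\,h_1(HNY,Y)=ku,\qquad u\,h_1(HY,NY)=(1-\tfrac k2)u.$$
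Since $H$ is self-adjoint, it follows that
\begin{equation}\label{growth}
du(NY)=2(k-1)u.
\end{equation}
(This local identity can also be read off from the normal form in \cite{BM15}.) Moreover $u=h_1(N^{k-1}Y,Y)$ extends smoothly to $U'$.

By Sard's theorem there is $x\in\Omega$ such that $u(x)\ne0$ and $\mu(x)$ is a regular value of $\mu:U\to\R$. The set $S$ of points with the same characteristic polynomial as $x$ is a compact subset of $U'$. The integral curve of $NY$ through $x$ stays in $\Omega\cap S$, so it is complete. By (\ref{growth}), $u$ is unbounded on $S$, a contradiction.
\end{proof}

We call $t\in\R$ \emph{regular} if, wherever $\la_i=t$, the eigenvalue $\la_i$ is simple and $d\la_i\ne0$.

\begin{prop}\label{regular}
The regular numbers are dense in $\R$.
\end{prop}
\begin{proof}
We discard three meagre sets. The first consists of the finitely many $t$ with $K_t\equiv0$ and the countably many local extremal values of the $\la_i$. The second consists of the critical values of the means of all clusters.

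The third consists of the values $\mu(x)$ at points where $k\ge2$, $\delta=0$, $d\mu\ne0$ and $N$ has rank $k-1$. At such a point, the fields $NY$ and the fields orthogonal to $E_1$ span $\ker d\mu$. Choose $n-1$ of them which are independent at $x$, and apply their flows to a curve transverse to $\ker d\mu$. This gives a chart in which $\{\delta=0\}$ is the product of a closed set $T\subset\R$ with a ball, and on this product $\mu$ is the first coordinate. By Proposition \ref{nojordan}, $T$ has no interior. Countably many charts suffice, so the third set is meagre.

Let $t$ be none of the discarded numbers. If $\la_i(x)=t$ and $K_t(x)\ne0$, then $t$ is cyclic at $x$. By our choices it is simple and $d\la_i(x)\ne0$. In particular the function $\chi(t)$ changes sign near $x$.

Suppose that $\la_i(x)=t$ and $K_t(x)=0$. As $\la_i-t$ takes both signs near $x$, Lemma \ref{nonsep} shows that points of the previous kind accumulate at $x$. On the other hand, the bilinear form $g((t-L(x))\cdot,\cdot)$ has a matrix $\mathrm{diag}(0,0,A')$ in some basis. Since $y\odot w$ has rank at most two, (\ref{radial}) shows that near $x$ the function $\chi(t)$ is a constant multiple of $(y_1w_2-y_2w_1)^2$. So it does not change sign, a contradiction. Hence $t$ is regular.
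\end{proof}

\section{Leaves and paths}
The two lemmas of this section take the place of geodesic completeness.

\begin{lem}\label{leaves}
Suppose that $\la_{i-1}\le c$ on $M$. Let $\gamma:[0,1)\to M$ be a path along which $\la_i>c$ and $\la_i\to c$. Then for $\tau$ near $1$ the eigenvalue $\la_i$ is simple at $\gamma(\tau)$, and the $\la_i$-leaves through these points are compact, with uniformly bounded $h'$-volume. The same holds if $\la_{i+1}\ge c$ on $M$ and $\la_i$ tends to $c$ from below.
\end{lem}
\begin{proof}
Choose a regular $t$ with $c<t<\la_i(\gamma(0))$. Let $S$ be the component of $\{\la_i=t\}$ which $\gamma$ meets last. It is a compact two-sided leaf. For small $\e$, no other eigenvalue takes a value in $I=(c,t+\e)$ on $S$. Hence the flow of $\partial_s$ moves $S$ for as long as $\la_i\in I$. The images are compact leaves of $h'$-volume at most that of $S$.

Their union $V$ is open. At a point of $\overline V\cap\la_i^{-1}(I)$ the other eigenvalues still lie outside $I$, and a product chart shows that this point belongs to $V$. So $V$ is a component of $\la_i^{-1}(I)$ and contains the rest of $\gamma$.
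\end{proof}

Suppose that $L_1$ is a single real Jordan block of size $k$. Then exactly two vectors $\pm e$ satisfy
\begin{equation}\label{frame}
h_1(L_1^je,e)=0\quad(0\le j<k-1),\qquad|h_1(L_1^{k-1}e,e)|=1.
\end{equation}
Indeed, write $e=f(L_1)e_0$ for a cyclic vector $e_0$. Then (\ref{frame}) prescribes $\pm f^2$ as a unit of the algebra $\R[L_1]\cong\R[t]/(t^k)$. The vectors $e,L_1e,\dots,L_1^{k-1}e$ form a basis, which we call a \emph{normalised frame}. For the same reason $\pm e$ are non-degenerate solutions of (\ref{frame}), so they persist under small changes of $(h_1,L_1)$.

The next lemma adapts the rectangle construction of Blumenthal and Hebda \cite{BH}.

\begin{lem}\label{lift}
Let $\chi=\chi_1\chi_2$ be a splitting on an open set $W$, such that at every point each root of $\chi_1$ is real and is definite or cyclic. Let $\gamma:[0,1]\to W$ be a smooth path for which
$$Q=\{x\in W:\ \chi_1(x)\in\chi_1(\gamma[0,1]),\ \chi_2(x)\in\chi_2(\gamma[0,1])\}$$
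is compact. Then there is $F:[0,1]^2\to Q$ with $F(a,a)=\gamma(a)$, with $F(\cdot,b)$ tangent to $E_1$ and with $F(a,\cdot)$ tangent to $E_2$. The characteristic polynomial at $F(a,b)$ is $\chi_1(\gamma(a))\,\chi_2(\gamma(b))$.
\end{lem}
\begin{proof}
We first show that $h$-parallel transport of $E_1$ along paths in $Q$ tangent to $E_2$ is uniformly bounded. Such transport preserves $h_1$ and $L_1$. Fix a value of $\chi_1$ and let $S\subset Q$ be its level set. Near $S$, split $E_1$ according to the distinct roots on $S$.

For a multiple root, $S$ is the disjoint union of the compact sets where it is definite and where it is cyclic. Near the first, and for simple roots, use the metric $\pm h_1$. Near the second, extend $\pm e$ by the implicit function theorem and declare the normalised frames orthonormal. These frames are parallel along $E_2$, because $\pm e$ are isolated solutions of (\ref{frame}). We obtain a Euclidean metric on $E_1$ which is parallel along $E_2$ and is defined at all points of $Q$ where $\chi_1$ is close to the given value. Since $\chi_1$ is constant along $E_2$ and $\chi_1(Q)$ is compact, the bound follows.

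Product charts determine $F$ uniquely and define it near the diagonal. By reversing $\gamma$, it suffices to treat $a\ge b$. Suppose that $F$ exists for $b_0<b\le a\le1$. The velocity $\partial_aF$ is the parallel translate of the $E_1$-component of $\dot\gamma(a)$. So the paths $F(\cdot,b)$ in $Q$ are uniformly Lipschitz, and a sequence of them converges as $b\to b_0$. A finite chain of product charts along the limit path extends $F$ to $b_0$, and beyond it if $b_0>0$.
\end{proof}

\section{Local structure at collisions of eigenvalues}
Throughout this section $\la_p,\dots,\la_q$, with $p<q$, are the eigenvalues equal to $c$ at a point $x_0$. We assume that the multiplicity of $c$ is not constant near $x_0$, and that
\begin{equation}\label{localorder}
\la_{q-1}\le c\le\la_{p+1}\quad\text{on }M.
\end{equation}
We normalise $c=0$. Then $\la_p\le0\le\la_q$, and $\la_j\equiv0$ for $p<j<q$.

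\begin{prop}\label{collision}
Under these assumptions $c$ is definite or cyclic at $x_0$.
\end{prop}

The proposition is the combination of the following two lemmas.

\begin{lem}\label{one}
Suppose that $\la_p\la_q\equiv0$ near $x_0$. Then either $0$ is cyclic at $x_0$, or it is definite and $\la_p+\la_q$ has a non-degenerate extremum at $x_0$ on the cluster factor.
\end{lem}
\begin{proof}
Let $B$ be a small ball in the cluster factor, $m=q-p$ and $\rho=\la_p+\la_q=\tr L_1$. Then $\chi_1=t^m(t-\rho)$, and $Z=\grad\rho$ satisfies $L_1Z=\rho Z$ by (\ref{eigen}). The tensors
$$Q_j=L_1^{j-1}(L_1-\rho),\qquad1\le j\le m,$$
are coefficients of $\adj(t-L_1)$ and hence Killing tensors of $h_1$. We have $Q_1\not\equiv0$. Let $r\le m$ be maximal with $Q_r\not\equiv0$, so that $L_1^r(L_1-\rho)=0$.

Where $\rho\ne0$ we have $L_1^r=\pm\rho^rv^2$, with $v$ an $h_1$-unit eigenvector. Up to bounded factors, the $g$-volume of a $\rho$-leaf is its area divided by $|v|$. So (\ref{simple}) gives, on the leaves near $x_0$,
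\begin{equation}\label{density}
\vol_{h'}\ \ge\ C^{-1}|\rho|^{(r-m)/2}\,|L_1^r|^{-1/2}\,\mathrm{area}.
\end{equation}
By Lemma \ref{leaves}, the integrals of this density over the leaves remain bounded along any path in $\{\rho\ne0\}$ on which $\rho\to0$. Put $A=L_1(x_0)$.

\medskip\noindent\emph{Case (1.)} Suppose that $A^r\ne0$. Near $x_0$ the $\rho$-leaves are tangent to the smooth hyperplane field $(L_1^rY)^\perp$, where $Y$ is a section of $E_1$ with $A^rY\ne0$. So compact leaves passing close to $x_0$ contain discs of a fixed size. Follow a short path from a point with $\rho\ne0$ towards $x_0$, up to the first zero of $\rho$. Then (\ref{density}) forces $r=m$. As $\dim B=m+1$, the operator $A$ is a single Jordan block.

\medskip\noindent\emph{Case (2.)} Suppose that $A^r=0$. We claim that $Z(x_0)=0$. Otherwise $L_1^r=uZ^2$ near $x_0$, with $u$ smooth. Where $\rho\ne0$,
\begin{equation}\label{u}
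u=\rho^r/h_1(Z,Z)=\pm\rho^{r+m}(d\rho/ds)^{-2}
\end{equation}
is constant along the leaves. Thus $du\wedge d\rho=0$. Then $u$ and $Q_r$ vanish on the hypersurface $\rho=0$, contrary to Lemma \ref{nonsep}.

Let $H=\nabla Z(x_0)$. Differentiating $L_1Z=\rho Z$ gives $AH=0$, and so $HA=0$. By (\ref{radial}), up to terms of third order,
\begin{gather*}
\rho=\tfrac12h_1(Hy,y),\qquad L_1^r=\tfrac14A^{r-1}y\odot Hy,\\
Q_r=\tfrac14A^{r-1}y\odot Hy-\tfrac12h_1(Hy,y)A^{r-1}.
\end{gather*}
The $2$-jet of $Q_r$ is non-zero, so $H\ne0$ and $A^{r-1}\ne0$. Since $L_1^r$ has rank one where $\rho\ne0$, the vectors $A^{r-1}y$ and $Hy$ are linearly dependent for all $y$. If $A^{r-1}$ had rank one, $H$ would be a multiple of it and the $2$-jet of $Q_r$ would vanish. So $A$ has at least two Jordan blocks of size $r$. With $\beta=\dim\ker A$ this gives
\begin{equation}\label{blocks}
m+1\ge2r+\beta-2.
\end{equation}

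Let $V$ be a complement of $\im A$, so that $\dim V=\beta$. Choose $y_0\in V$ with $h_1(Hy_0,y_0)\ne0$. The fields $(L_1-\rho)Y$ preserve $\rho$ and span $\im A$ at $x_0$. Applying their flows to $\exp V$, we obtain a chart of $B$ in which $\rho$ depends only on the $V$-coordinate.

For small $\tau>0$, the leaf through $\exp(\tau y_0)$ therefore contains a connected piece of area at least $C^{-1}\tau^{\beta-1}$ on which $|Z|$ is comparable to $\tau$. The function (\ref{u}) is constant on this piece. It is bounded independently of $\tau$, as one sees at $\exp(\tau y_0)$. Hence $|L_1^r|\le C\tau^2$ on the piece. By (\ref{density}) and (\ref{blocks}), its $h'$-volume is at least
$$C^{-1}\tau^{r-m+\beta-2}\ge C^{-1}\tau^{1-r}.$$
Consequently $r=1$, $A=0$, and $H$ is a non-zero multiple of the identity.

By the Morse lemma, $\rho$ is a non-degenerate quadratic form in suitable coordinates, and $|L_1|^{1/2}\le C|d\rho|$. The density $|\rho|^{(1-m)/2}|d\rho|^{-1}\mathrm{area}$ on the level sets of such a form is invariant under dilations and under its orthogonal group. If the form is indefinite, each component of the quadric $\{\rho=1\}$ has infinite mass. The volumes of the leaves then tend to infinity along a ray to $x_0$ in $\{\rho>0\}$, which is impossible. So the form is definite, and so is $h_1$.
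\end{proof}

\begin{lem}\label{two}
If $x_0$ lies in the closure of $\{\la_p\la_q\ne0\}$, then $0$ is definite at $x_0$.
\end{lem}
\begin{proof}
Write $\rho=\la_p$, $\sigma=\la_q$ and $m=q-p-1\ge0$, so that $\chi_1=t^m(t-\rho)(t-\sigma)$. Let $\e>0$ be less than a third of all distances between distinct eigenvalues at $x_0$. Let $U$ be the component containing $x_0$ of the set where $|\la_j-\la_j(x_0)|<\e$ for all $j$. Suppose that $h_1$ is indefinite at $x_0$, and hence on $U$.

\medskip\noindent\emph{Step 1: a coordinate rectangle.}
Choose $z\in U$ with $\rho(z)<0<\sigma(z)$, and join it to $x_0$ in $U$. Apply Lemma \ref{lift}, with the eigenline of $\sigma$ as first factor, to the initial segments of this path on which $\sigma>0$. It shows that the eigenline curve through $z$ has an open arc $I_2$, containing $z$, on which $0<\sigma<\e$ and $\inf\sigma=0$. In the same way there is an arc $I_1$ on which $-\e<\rho<0$ and $\sup\rho=0$.

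Parametrise these arcs by the coordinates $s_1,s_2$ of (\ref{simple}). The commuting flows define $\Phi:I_1\times I_2\to U$ with $\rho=\rho(s_1)$, $\sigma=\sigma(s_2)$ and all other eigenvalues constant. We call an accumulation point of the image of $\Phi$ a \emph{corner} if $\rho=\sigma=0$ there. The corners form a compact subset of $U$.

\medskip\noindent\emph{Step 2: $K_0\ne0$ at every corner $x$.}
Suppose first that $m=0$ and $K_0(x)=0$. Then $L_1=y\odot w$ by (\ref{radial}). In a Lorentzian plane,
$$\rho\sigma=h_1(y,w)^2-h_1(y,y)h_1(w,w)\ge0.$$
This is impossible, since $\rho\sigma<0$ on the image of $\Phi$.

Now let $m\ge1$. The image of $\Phi$ accumulates at a point with $\rho=0<\sigma$ and at a point with $\rho<0=\sigma$. Lemma \ref{one} applies to both. If $0$ were definite at both, then along $\Phi$ the eigenspaces of $\rho$, $0$ and $\sigma$ would be definite of one sign, contrary to our assumption. So $0$ is cyclic somewhere, and $K_0\not\equiv0$. Lemma \ref{killing} gives $K_0=\pm\xi^2$. The flow $\varphi_t$ of $\xi$ preserves $U$ and $h$; if necessary we work on the double cover.

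Suppose that $\xi(x)=0$, and let $D=\nabla\xi(x)\ne0$ on the cluster factor. We claim that $D$ is semisimple with imaginary eigenvalues. On the invariant dense set $U\cap M^\circ\cap\{\xi\ne0\}$ all eigenvalues of the cluster are cyclic. Their normalised frames form a finite covering of this set, on which the flow preserves a finite measure. By Poincar\'e recurrence, for a dense set of points $x'$ there are $t_j\to\infty$ with
$$\varphi_{t_j}(x')\to x',\qquad d\varphi_{t_j}|_{E_1(x')}\to\Id.$$
In a product chart at $x$ write $x'=(\exp y,b)$. The images of the $h$-geodesic from $x'$ to the fixed point $(\exp0,b)$ converge to this geodesic. Comparing final velocities gives $e^{t_jD}y\to y$. This holds for a dense set of small $y$, which proves the claim.

Taking traces gives $h_1(\xi,\xi)=\pm\chi_1'(0)$. If $m\ge2$, then $\xi$ is null. Hence $D^2=0$ and $D=0$, a contradiction.

If $m=1$, the cluster factor is three-dimensional. So $D$ is a rotation of a definite plane $\Pi$, whose axis has the opposite sign. The nilpotent self-adjoint operator $L_1(x)$ commutes with $D$ and therefore vanishes. Thus $L_1=y\odot w$, with eigenvalues $0$ and
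$$h_1(y,w)\pm\sqrt{h_1(y,y)h_1(w,w)}.$$
Since $\rho\sigma=\pm h_1(\xi,\xi)$ has a non-zero $2$-jet, $w(0)\ne0$. This vector is invariant under the flow, so it lies on the axis. For small non-zero $y\in\Pi$ the eigenvalues are then not real, a contradiction.

\medskip\noindent\emph{Step 3: the volume is infinite.}
By Step 2 and compactness, $|K_\rho|$ is bounded below on the part of the image of $\Phi$ where $\sigma-\rho$ is small. There (\ref{simple}) and the Lipschitz property give
$$|\rho'(s_1)|=|d\rho|/|ds_1|\le C|\chi'(\rho)|\le C|\rho|^m(\sigma-\rho).$$
The left side does not depend on $s_2$. Letting $\sigma\to0$, we get $|\rho'|\le C|\rho|^{m+1}$ whenever $|\rho|$ is small.

Choose a measurable set $T\subset I_1$ which $\rho$ maps bijectively onto a small interval $(-\e',0)$. Move a small disc through $z$ in its $\rho$-leaf by the flow of $\partial_{s_1}$, for times in $T$. Each point is covered at most twice, and $|\chi'(\rho)|\ge C^{-1}|\rho|^m$ on the set swept out. By (\ref{simple}),
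$$\vol_g(M)\ge C^{-1}\int_T|\rho|^m\,ds_1\ge C^{-1}\int_T\frac{|\rho'|}{|\rho|}\,ds_1=\infty.$$
This contradicts the compactness of $M$.
\end{proof}

\section{Global ordering of the eigenvalues}
We call a number \emph{fixed} on a connected open set if it is an eigenvalue of the same multiplicity at all points of that set.

\begin{lem}\label{tame}
Suppose that $\max\la_j\le\min\la_{j+1}$ for all $j<i$. Let $W$ be a connected open set on which $\la_i<\la_{i+1}$. If $x\in W$, $j\le i$ and $c=\la_j(x)$ is not fixed on $W$, then $c$ is definite or cyclic at $x$.
\end{lem}
\begin{proof}
The hypothesis gives (\ref{localorder}) for every multiple eigenvalue whose indices are at most $i$. So Proposition \ref{collision} applies unless the multiplicity of $c$ is constant near $x$.

In that case let $V$ be the component containing $x$ of the set of points of $W$ near which this multiplicity is constant. On $V$ the corresponding $L_1$ is parallel, so its Jordan type and the signature of $h_1$ are constant. As $c$ is not fixed, $V$ has a boundary point in $W$. Proposition \ref{collision} applies there, and its conclusion passes to the nearby points of $V$.
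\end{proof}

\begin{theo}\label{ordering}\orderingtext\end{theo}
\begin{proof}
We use induction on $i$. Let $W$ be a component of $\{\la_i<\la_{i+1}\}$. We first show that
\begin{equation}\label{onW}
\sup_W\la_i\le\inf_W\la_{i+1}.
\end{equation}
Otherwise Proposition \ref{regular} gives $x,y\in W$ and a regular $t$ with $\la_{i+1}(y)<t<\la_i(x)$. A path from $y$ to $x$ in $W$ contains a segment which starts with $\la_{i+1}=t$, ends with $\la_i=t$, and satisfies $\la_i<t<\la_{i+1}$ in its interior.

Let the roots of $\chi_1$ be those of $\la_1,\dots,\la_i$ which are not fixed on $W$. They include $\la_i$, and by Lemma \ref{tame} they are definite or cyclic. For a compact subsegment of the interior, the set $Q$ of Lemma \ref{lift} is compact, because on it $\la_i$ and $\la_{i+1}$ are bounded away from $t$ on opposite sides. Exhausting the segment, that lemma yields points where both $\la_i$ and $\la_{i+1}$ are arbitrarily close to $t$. So $t$ is a multiple eigenvalue somewhere on $M$, although it is regular. This proves (\ref{onW}).

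If $W=M$ we are done. Otherwise every component $W$ has a boundary point, and there $\la_i=\la_{i+1}$. So both sides of (\ref{onW}) equal the value $c_W$ of $\la_i$ at any such point. Define $f=c_W$ on each $W$, and $f=\la_i$ where $\la_i=\la_{i+1}$. Then $\la_i\le f\le\la_{i+1}$, which shows that $f$ is continuous. It takes no regular number as a value, so it is constant by Proposition \ref{regular}.
\end{proof}

From now on ``fixed'' refers to all of $M$. By Lemma \ref{tame} with $i=d$, \emph{every eigenvalue which is not fixed is definite or cyclic}.

\section{Global structure of closed manifolds}
\begin{theo}\label{structure}\structuretext\end{theo}

For the proof we need the following fact.

\begin{lem}\label{connected}
If $\la_j$ is not constant, the set where it has geometric multiplicity at least two lies in a finite union of zero sets of non-trivial Killing tensors.
\end{lem}
\begin{proof}
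By Theorem \ref{ordering}, on this set $\la_j$ equals an endpoint $c$ of its range, and $K_c=0$. It remains to treat the case $K_c\equiv0$. Then $c$ is nowhere cyclic and not fixed, so it is everywhere definite and in particular semisimple.

Let $k$ be its minimal multiplicity. The $(k-1)$-st derivative of $K_t$ at $t=c$ is non-zero exactly where the multiplicity is $k$. This set is connected and dense by Lemma \ref{nonsep}, so the same $k$ of the $\la_i$ equal $c$ throughout it. They are constant, so $\la_j$ is not among them.
\end{proof}

\subsection*{Indefinite collisions}
We show that the behaviour of Example \ref{horizon} always leads to a fibration.

\begin{prop}\label{form}
Suppose that some eigenvalue which is not fixed fails to be definite at some point. Then $M$ or a double cover carries a nowhere vanishing closed $1$-form.
\end{prop}
\begin{proof}
Normalise the eigenvalue to be $0$. At the given point it is multiple and cyclic, so $K_0\not\equiv0$. Let $\la_p,\dots,\la_q$ be all the $\la_j$ whose range contains $0$. Then $\la_p\le0\le\la_q$, and the intermediate ones vanish.

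\medskip\noindent\emph{Step 1: $\la_p\la_q\equiv0$, and $0$ is cyclic everywhere.}
For $p\le j\le q$ the continuous quadratic form $g(K_{\la_j}\cdot,\cdot)$ has rank at most one. By Lemmas \ref{connected} and \ref{nonsep}, the set where it is non-zero is connected. So it has a constant sign $\kappa_j$.

Consider a point where $\la_j=\la_{j+1}=0$. If $0$ is cyclic there, then $\kappa_j=\kappa_{j+1}$. If it is definite, take a nearby point with $K_0\ne0$. There $\la_j$ and $\la_{j+1}$ are simple, their eigenlines have the same sign, and $\chi'$ has opposite signs at them. So $\kappa_j=-\kappa_{j+1}$. By hypothesis, $\kappa_j=\kappa_{j+1}$ for at least one $j$.

Suppose that $\la_p<0<\la_q$ at some point. Follow a path from it up to a first zero of $\la_q$. Apply Lemma \ref{lift} on $\{\la_q>0\}$, taking for $\chi_1$ the non-fixed eigenvalues of index at least $q$. This gives points with the same $\la_p$ and arbitrarily small $\la_q>0$. In the same way we can then make $\la_p<0$ small while keeping $\la_q$. Hence the closure of $\{\la_p\la_q\ne0\}$ contains a point with $\la_p=\la_q=0$. It is definite by Lemma \ref{two}, so the $\kappa_j$ alternate, a contradiction.

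Thus $\la_p\la_q\equiv0$. Put $\rho=\la_p+\la_q$ and $m=q-p$. Since $M$ is connected, $\rho$ has a zero. There all of $\la_p,\dots,\la_q$ vanish, so $0$ must be cyclic and all $\kappa_j$ equal one sign $\kappa$. Consequently $0$ is cyclic at every point. By Lemma \ref{killing}, $K_0=\kappa\xi^2$ with $\xi$ nowhere zero. We pass to the cover on which $\xi$ is defined.

\medskip\noindent\emph{Step 2: construction of the form.}
Write $\chi=t^m\nu(t)$. On $\{\rho\ne0\}$ put
$$\omega_0=g(\xi,\cdot)/\nu(0).$$
If we split off the generalised eigenspace of $0$, this is the form dual to the parallel field $\xi$ of that factor. So it is closed.

For small $\e$, the eigenvalues $\la_p,\dots,\la_q$ form a cluster on $U=\{|\rho|<\e\}$. On $U$ we identify sections of $E_1$ with $1$-forms by $h$. Then
$$\omega_0=-\xi/\rho,\qquad L_1^m-\rho L_1^{m-1}=\kappa\xi^2.$$
The tensor $L_1^m$ has rank one. Decreasing $\e$, we can write $L_1^m=\kappa\theta^2$ with $\theta$ close to $\xi$, so that $\zeta=\frac12(\theta+\xi)$ has no zeros. Where $\rho\ne0$ we have $\theta=\pm\rho^mds$, in the notation (\ref{simple}).

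We claim that there is a $1$-form $\eta$ on $U$ with
$$\kappa L_1^{m-1}=\eta\odot\zeta.$$
Where $\rho\ne0$, take $\eta=(\theta-\xi)/\rho=\omega_0+\theta/\rho$. Where $\rho=0$, the bilinear form $L_1^{m-1}$ vanishes on $\ker\zeta=\im L_1$, so a solution exists there too. As $\eta\mapsto\eta\odot\zeta$ is an injective bundle map, $\eta$ is unique and smooth. It has no zeros, because $L_1^{m-1}\ne0$.

The form $\eta$ is closed on $\{\rho\ne0\}$ by the formula above. On the interior of $\{\rho=0\}$ the tensor $L_1$ is parallel, hence so is $\eta$. By continuity $\eta$ is closed on $U$.

Choose a smooth function $f$ with compact support in $(-\e,\e)$ and equal to $1$ near $0$. The closed form
$$\omega=\omega_0+f(\rho)\,\theta/\rho$$
agrees with $\eta$ near $\{\rho=0\}$ and so extends smoothly. It has no zeros, since $\omega_0$ and $\theta$ are independent where $\rho\ne0$.
\end{proof}

\subsection*{Definite collisions}
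\begin{proof}[Proof of Theorem \ref{structure}]
By Tischler's theorem \cite{Ti}, a closed manifold with a nowhere vanishing closed $1$-form fibres over the circle. By Proposition \ref{form} we may therefore assume that all non-fixed eigenvalues are everywhere definite.

Divide the non-fixed $\la_j$ into the smallest groups such that two which coincide somewhere belong to the same group. There is at least one group, because $L$ is not parallel. Each group is a cluster on all of $M$ and contains a non-constant eigenvalue. Its bundle $E_a$ is definite, since the sign of $g$ on the eigenspace of $\la_j$ is locally constant. Let $E_0$ belong to the fixed eigenvalues, so that $L_0$ is parallel. If some $E_a$ has rank one, the form $\pm ds$ gives (1). So assume that $E_a$ has rank at least two for $a\ge1$.

The leaves of these $E_a$ are complete for $h_a$, because $M$ is compact. A simply connected pseudo-Riemannian manifold with two complementary orthogonal parallel distributions, one of which has complete leaves, is the product of two leaves \cite{PR}. This gives the product in (2). It remains to show that each $P=P_a$ is compact.

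We take the metric of $P$ positive definite. It is complete, and $\pi_1(M)$ acts on $P$ cocompactly by isometries preserving $L_a$. Let $\rho_1,\dots,\rho_\ell$ be the non-constant eigenvalues on $P$, and let $\psi(t)$ be the product of the factors $t-\la_j$ for the constant ones. Each $\rho_j$ meets another eigenvalue, and each root $c$ of $\psi$ is attained by some $\rho_j$.

\medskip\noindent\emph{Step 1: a complete local product metric.}
The set $P'$ where all $\rho_j$ are simple is connected and dense, by Lemma \ref{connected}. On it, Proposition \ref{split} provides forms $\pm ds_j$ and definite metrics $h_c$ on the constant eigenspaces, which we take positive. Put
$$\hat h=\sum_j\psi(\rho_j)^{-2}ds_j^2+\sum_ch_c.$$
This is locally a product metric, and $h_a\le C\hat h$. Since $d\rho_j/ds_j$ is bounded, $\log|\psi(\rho_j)|$ is Lipschitz for $\hat h$. So points where some $\rho_j$ meets a constant eigenvalue are at infinite distance.

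At the other points of $P\setminus P'$, disjoint pairs $\rho_j,\rho_{j+1}$ coincide at values $c$ with $\psi(c)\ne0$. Choose a conformal coordinate $z$ on the two-dimensional factor of such a pair. The trace-free part of a Killing tensor on a Riemannian surface is holomorphic, a fact going back to Birkhoff; see \cite{Ko}. So
$$(ds_j\pm i\,ds_{j+1})^2=dz^2/f(z),$$
where $f$ is holomorphic and vanishes exactly at the collisions. The order of a zero is at most two. Otherwise (\ref{radial}) would show that the $2$-jet of $K_c$ vanishes, and $c$ would be a constant eigenvalue.

At a simple zero, $(s_j,s_{j+1})$ are coordinates on a branched double cover, whose deck transformation is a half-turn. A punctured neighbourhood of a double zero is an infinite half-cylinder. Adding to $P'$ the points where only simple zeros occur, we thus obtain a complete Riemannian orbifold $(P'',\hat h)$.

The choices of signs of the $ds_j$ define a finite orbifold cover of $P''$ which is a manifold with $\ell$ parallel orthonormal fields. By de Rham's theorem
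$$P''=\Big(\R^\ell\times\prod_cN_c\Big)\Big/\Gamma,$$
where $\Gamma$ is the deck group of the universal orbifold cover and $\rho_j$ is a function of the $j$-th coordinate $u_j$.

Double zeros do not in fact occur. The half-cylinder would lift to a half-plane in $(s_j,s_{j+1})$, with both eigenvalues tending to $c$ far from its boundary. One of the two coordinates can then be fixed at any value while the other goes to infinity. This would make $\rho_j$ or $\rho_{j+1}$ constant.

\medskip\noindent\emph{Step 2: a compact invariant set.}
Choose $t_j$ in the interior of the range of $\rho_j$, and put $T_j=\{u\in\R:\rho_j(u)=t_j\}$. The closed invariant set $S=\{\rho_j=t_j\text{ for all }j\}\subset P$ is the image of $\prod T_j\times\prod N_c$. By cocompactness $P$ lies within bounded distance of $S$, so it suffices to show that $S$ is compact. We check that each factor is compact modulo elements of $\Gamma$ which act trivially on the other factors.

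The lifts of the elements of $\pi_1(M)$ act on the $j$-th line by isometries preserving $\rho_j$, and they act cocompactly on $T_j$. If $T_j$ is unbounded, $\rho_j$ is therefore periodic. It then attains all its values on $P''$, so it meets no constant eigenvalue. Hence it meets a neighbour, say $\rho_{j+1}$, at a value $c$. Choose $u\ne u'$ and $v$ with $\rho_j(u)=\rho_j(u')=\rho_{j+1}(v)=c$. The half-turns about $(u,v)$ and $(u',v)$ belong to $\Gamma$. Their product translates $u_j$ and fixes the other coordinates.

Finally, let $\rho_j$ attain a root $c$ of $\psi$. Let $\rho_j\to c$ while keeping $\rho_i=t_i$ for $i\ne j$. By cocompactness we find a point of $P$ where $\rho_j$ is the only non-constant eigenvalue equal to $c$, and near which it is not constant. By Lemma \ref{one}, the nearby leaves of the $c$-eigenspace are small spheres in the cluster factor. So either $N_c$ is a sphere, or it is a line and a small circle gives an element of $\Gamma$ which translates this line alone. Thus $S$, and with it $P$, is compact.
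\end{proof}

\section{Spheres and Lorentzian three-manifolds}
We use one more observation. Suppose that a parallel self-adjoint tensor on a Lorentzian manifold is nilpotent and non-zero. Its last non-zero power has isotropic image, so it equals $\pm v^2$ for a parallel null field $v$, defined up to sign.

\begin{theo}\label{spheres}\spheretext\end{theo}
\begin{proof}
We may assume that $M=S^n$. It neither fibres over the circle nor is a non-trivial product. If $L$ were not parallel, Theorem \ref{structure} would give $M=P_1$, and $g$ would be definite. So $L$ is parallel.

Let $g$ be Lorentzian, so that $n\ge3$. If $L$ had more than one real primary component, one of them would be definite, and $M$ would be a product by \cite{PR}. A single non-real pair of eigenvalues requires neutral signature. Hence $L-c$ is nilpotent for some $c\in\R$. If it were non-zero, $g(v,\cdot)$ would be a nowhere vanishing closed form on $S^n$, which is impossible.
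\end{proof}

\begin{theo}\label{three}\threetext\end{theo}
\begin{proof}
The converse follows from Example \ref{tori}, because every element of $GL_2(\mathbb Z)$ has a power in $SL_2(\mathbb Z)$ which is unipotent or hyperbolic.

For the direct statement we pass to finite covers when convenient and take $M$ orientable. Let $\omega$ be a nowhere vanishing closed $1$-form. We use two criteria.
\begin{itemize}
\item[(a)] Suppose that $\ker\omega$ contains a nowhere vanishing vector field. Approximate $\omega$ by a closed form with rational periods. Its kernel is isomorphic to $\ker\omega$, so the fibres of the associated fibration are tori.
\item[(b)] Suppose that $\omega(\xi)\ne0$ for a field $\xi$ whose flow preserves $\omega$ and is relatively compact in the isometry group of some metric. The closure of the flow is a torus, and $\omega$ is constant on each of its generators. So some circle subgroup is transverse to $\ker\omega$. It is also transverse to the fibres $\Sigma$ of a nearby fibration, and the action map $\Sigma\times S^1\to M$ is a finite covering.
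\end{itemize}

\noindent\emph{Case (1.)} Some $\la_j$ is everywhere simple. Then $h=\pm ds^2+h'$ on all of $M$, and we take $\omega=ds$. If $h'$ is indefinite, its null directions give (a). If $h'$ is definite, $\partial_s$ is a Killing field of a Riemannian metric, and (b) applies.

\medskip
In the remaining cases no $\la_j$ is everywhere simple. In particular all eigenvalues are real.

\medskip\noindent\emph{Case (2.)} All eigenvalues are fixed. Then there is only one, and $L$ is parallel but not scalar. So there is a parallel null field $v$, and (a) applies to $\omega=g(v,\cdot)$.

\medskip\noindent\emph{Case (3.)} Some eigenvalue is not fixed. If all non-fixed eigenvalues were everywhere definite, the groups in the proof of Theorem \ref{structure} would reduce to a single group of rank three, and $g$ would be definite. So Proposition \ref{form} applies. Let $\xi$, $\omega$, $\rho$ and $U$ be as in its proof. The Killing field $\xi$ has no zeros. It preserves $L$ and hence $\omega$, so $\omega(\xi)$ is constant. If this constant is zero, (a) applies.

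Otherwise consider the non-empty invariant open set $U\cap\{\rho\ne0\}$. On it every eigenvalue is cyclic, so the normalised frames give a finite covering by frames of $TM$. By Poincar\'e recurrence, some frame returns arbitrarily close to itself under the flow $\varphi_t$ of $\xi$. Isometries converge when their $1$-jets at one point do, so $\varphi_{t_j}\to\mathrm{id}$ for a sequence $t_j\to\infty$. A one-parameter subgroup of a Lie group with this property is relatively compact. Hence (b) applies.
\end{proof}

\begin{thebibliography}{ACGL09}
\bibitem[AB26]{AB} D. Akpan and A. Bolsinov. Beltrami problem in dimension two: local normal forms. arXiv:2606.10751.
\bibitem[ACGL09]{ACGL} D.\,V. Alekseevsky, V. Cort\'es, A.\,S. Galaev and T. Leistner. Cones over pseudo-Riemannian manifolds and their holonomy. \emph{J. Reine Angew. Math.} 635, 2009.
\bibitem[BH83]{BH} R.\,A. Blumenthal and J.\,J. Hebda. De Rham decomposition theorems for foliated manifolds. \emph{Ann. Inst. Fourier} 33, 1983.
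\bibitem[BKM23]{BKM} A.\,V. Bolsinov, A.\,Yu. Konyaev and V.\,S. Matveev. Applications of Nijenhuis geometry V: geodesically equivalent metrics and finite-dimensional reductions of certain integrable quasilinear systems. arXiv:2306.13238.
\bibitem[BM03]{BM03} A.\,V. Bolsinov and V.\,S. Matveev. Geometrical interpretation of Benenti systems. \emph{J. Geom. Phys.} 44, 2003.
\bibitem[BM11]{BM11} A.\,V. Bolsinov and V.\,S. Matveev. Splitting and gluing lemmas for geodesically equivalent pseudo-Riemannian metrics. \emph{Trans. Amer. Math. Soc.} 363, 2011. arXiv:0904.0535.
\bibitem[BM15]{BM15} A.\,V. Bolsinov and V.\,S. Matveev. Local normal forms for geodesically equivalent pseudo-Riemannian metrics. \emph{Trans. Amer. Math. Soc.} 367, 2015. arXiv:1301.2492.
\bibitem[BMR15]{BMR} A.\,V. Bolsinov, V.\,S. Matveev and S. Rosemann. Local normal forms for c-projectively equivalent metrics and proof of the Yano--Obata conjecture in arbitrary signature. Proof of the projective Lichnerowicz conjecture for Lorentzian metrics. arXiv:1510.00275.
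\bibitem[Br79]{Br} M.\,D. Bronshtein. Smoothness of roots of polynomials depending on parameters. \emph{Sibirsk. Mat. Zh.} 20, 1979.
\bibitem[Ga79]{Ga} S. Gallot. \'Equations diff\'erentielles caract\'eristiques de la sph\`ere. \emph{Ann. Sci. \'Ecole Norm. Sup.} 12, 1979.
\bibitem[HM75]{HM} I. Hauser and R.\,J. Malhiot. Structural equations for Killing tensors of order two. I. \emph{J. Math. Phys.} 16, 1975.
\bibitem[KM10]{KM} V. Kiosak and V.\,S. Matveev. Proof of the projective Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility greater than two. \emph{Comm. Math. Phys.} 297, 2010. arXiv:0810.0994.
\bibitem[Ko82]{Ko} V.\,N. Kolokol'tsov. Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46, 1982.
\bibitem[Ma03a]{Ma03a} V.\,S. Matveev. Hyperbolic manifolds are geodesically rigid. \emph{Invent. Math.} 151:579--609, 2003.
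\bibitem[Ma03b]{Ma03b} V.\,S. Matveev. Three-dimensional manifolds having metrics with the same geodesics. \emph{Topology} 42:1371--1395, 2003.
\bibitem[Ma12]{Ma12} V.\,S. Matveev. Pseudo-Riemannian metrics on closed surfaces whose geodesic flows admit nontrivial integrals quadratic in momenta, and proof of the projective Obata conjecture for two-dimensional pseudo-Riemannian metrics. \emph{J. Math. Soc. Japan} 64, 2012. arXiv:1002.3934.
\bibitem[MM10]{MM} V.\,S. Matveev and P. Mounoud. Gallot--Tanno theorem for closed incomplete pseudo-Riemannian manifolds and applications. \emph{Ann. Global Anal. Geom.} 38, 2010. arXiv:0909.5344.
\bibitem[MT98]{MT} V.\,S. Matveev and P.\,J. Topalov. Trajectory equivalence and corresponding integrals. \emph{Regul. Chaotic Dyn.} 3, 1998.
\bibitem[PR15]{PaR} A. Parusi\'nski and A. Rainer. A new proof of Bronshtein's theorem. \emph{J. Hyperbolic Differ. Equ.} 12, 2015.
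\bibitem[PR93]{PR} R. Ponge and H. Reckziegel. Twisted products in pseudo-Riemannian geometry. \emph{Geom. Dedicata} 48, 1993.
\bibitem[Ti70]{Ti} D. Tischler. On fibering certain foliated manifolds over $S^1$. \emph{Topology} 9, 1970.
\end{thebibliography}
\end{document}
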